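# The Canadian Traveller Problem on Trees and Series-Parallel Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the stochastic Canadian Traveller Problem. The edges of a known graph have independent random lengths, each revealed at its endpoints, and a traveller must walk from $s$ to $t$ at minimum expected cost. The problem is PSPACE-complete, and the approximation ratios that follow from competitive analysis are linear in the size of the graph. Fried, Shimony, Benbassat and Wenner asked whether it becomes tractable or easy to approximate on tree-structured or series-parallel graphs.

We give deterministic polynomial-time policies with ratio $198$ on trees and $O(\log m\log\log m)$ on two-terminal series-parallel graphs with $m$ edges. Both are measured against a Gittins-index lower bound in which backtracking is free. On series-parallel graphs this bound can be off by a factor $\Omega(\log m/(\log\log m)^3)$, so the second ratio is nearly the best it can certify. Our policies build on the quantile threshold that Li and Liu introduced for Markov games with switching costs.

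## 1 Introduction

The Canadian Traveller Problem (CTP) of Papadimitriou and Yannakakis [PY91] is a basic model of route planning under uncertainty. A traveller has a map and knows the distribution of the length of every road. The actual length, or the fact that the road is blocked, is seen only on arrival at one of its ends. On directed acyclic graphs, dynamic programming gives an optimal policy [NK08]. On undirected graphs the traveller may turn back, and the problem is PSPACE-complete [FSBW13].

Much less is known about approximation. Fried et al. [FSBW13, Section 5] observe that competitive algorithms give ratio $2n+1$ on $n$ vertices, without using the distributions at all. They ask whether CTP is "tractable or easy to approximate" on graphs whose $s$-$t$ reliability is easy to compute, and they name tree-structured graphs and series-parallel graphs.

We approach this question through Markov games with switching costs. A partly explored route behaves like a Markov chain. If returning to it were free, one would always advance the route with the smallest Gittins index. The walk between routes is a switching cost, and the index policy may pay it far too often.

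Li and Liu [LL22] overcome this difficulty for chains placed at fixed points of a metric space. They replace each chain by its prevailing cost and take a constant quantile of an order statistic of these costs as a threshold. Each chain is then played once, up to that threshold. We carry this idea over to routes, which branch, merge, and move apart as they are explored.

### 1.1 Problem Definitions and Our Contributions

**Definition 1 (CTP).** An instance is an undirected multigraph $G$ with $m$ edges and two vertices $s,t$. The lengths $\ell_e\in[0,\infty]$ are independent, with given finitely supported rational distributions. Length $\infty$ means blocked. Every edge is finite with positive probability, and some $s$-$t$ path is never blocked.

The traveller starts at $s$, learns $\ell_e$ on first visiting an endpoint of $e$, and pays $\ell_e$ for every traversal of $e$. We write $\mathrm{OPT}$ for the minimum expected cost of reaching $t$.

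#### 1.1.1 Trees

In a *tree instance*, the graph is a tree rooted at $s$ whose leaves are all identified with $t$. After dead ends are removed, this covers every graph in which $G-t$ is a tree.

**Theorem 1.** *There is a deterministic polynomial-time $198$-approximation for CTP on trees.*

**Our technique:** In each round we compute a quantile of the smallest prevailing cost among the unexplored branches, and search each branch up to this threshold. Applying the same method recursively inside a branch would lose a constant factor per level. Instead, we suspend a branch as soon as it looks promising and finish the round on the other branches. Independence makes this extra work affordable. With constant probability exactly one branch is suspended and the traveller never leaves it again. Hence each explored edge takes part in a constant expected number of rounds.

#### 1.1.2 Series-Parallel Graphs

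A *two-terminal series-parallel graph* has a source and a sink. It is either a single edge or one of two compositions of smaller such graphs:

- the series composition $A;B$ identifies the sink of $A$ with the source of $B$;
- the parallel composition $A\parallel B$ identifies the two sources and the two sinks.

In a *series-parallel instance* the source is $s$ and the sink is $t$. Tree instances are a special case.

**Theorem 2.** *There is a deterministic polynomial-time $O(\log m\log\log m)$-approximation for CTP on series-parallel instances.*

Both theorems hold against the optimum of a *free-return game*, in which each edge is paid for only once (Section 3). For this benchmark, a nearly logarithmic loss on series-parallel graphs is unavoidable.

**Theorem 3.** *For infinitely many $m$, there is a series-parallel instance on which $\mathrm{OPT}$ exceeds the free-return optimum by a factor $\Omega(\log m/(\log\log m)^3)$.*

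**Our technique:** Finishing a sub-route no longer ends the trip, so here we do recurse, along a heavy-path decomposition. Each level uses a small quantile, which keeps the total wasted exploration bounded. The main difficulty is that one heavy path can carry many alternative routes at very different distances from the traveller. We group them by distance and size. A trip to a group is then paid for by the edges that a success in that group would make obsolete, or by the share of the graph that it would finish.

## 2 Related Work

Exact policies for CTP are known on acyclic graphs and for restricted instances made of disjoint paths [NK08, BFS09]. A separate line of work treats adversarial blockages and compares with the offline shortest path [BS91, Wes08]. To our knowledge, no constant ratio for trees and no polylogarithmic ratio for series-parallel graphs has been published for the stochastic problem.

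Section 3 adapts known ideas. Grades and prevailing costs come from [GJ74, Web92, DTW03], and their use as amortized costs appears in [KWW16, GJSS19]. Index policies without travel costs are known for branching processes [Wei88] and for boxes with tree precedence constraints [BFLL20]. Tan, Chin and Ling [TCL26] study such indices on series-parallel attack graphs. Our contribution is the control of travel in Sections 4 and 5, starting from the threshold of [LL22].

Walking a best-first order in a tree with adversarial keys is the explorable heap selection problem [KSW86], for which Borst et al. [BDHK24] obtain polylogarithmic overhead. We use the independence of the branches instead, and we also treat routes that merge.

## 3 Preliminaries

**Notation:** Fix a binary decomposition tree of $G$ [VTL82]. Its nodes are *components*, and $|C|$ is the number of edges in component $C$. Vertices of $C$ other than its source and sink are *interior*. Each edge is directed from its source to its sink. A *path* follows these directions, although the traveller may walk either way.

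Probabilities in our algorithms are conditional on everything seen so far. We use the maximal inequality for nonnegative martingales in the following form.

**Fact 4.** *If an event has probability at least $p$, and $p'<p$, then its conditional probability ever falls to $p'$ or below with probability at most $(1-p)/(1-p')$.*

### 3.1 The Free-Return Game

The state is a set $U$ of reached vertices, initially $\{s\}$. The lengths of the edges leaving vertices of $U$ are known.

A component is *closed* if $U$ contains its sink or the sink of a component containing it. Otherwise it is *live*. A live component whose source lies in $U$ is *active*. A move *buys* an active edge, paying its length and adding its head to $U$. This closes every edge with that head, so the bought edges form a tree rooted at $s$.

A component is *crossed* if its bought edges connect its source to its sink. A *rule* is an adaptive way of buying edges. It may stop at any time and may use side information independent of the lengths.

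**Lemma 5.** *Some rule reaches $t$ at expected cost at most $\mathrm{OPT}$.*

*Proof.* Follow an optimal traveller, and buy each active edge that it traverses from a vertex of $U$. We claim that the traveller is always in $U$ or in the interior of a closed component.

From such a vertex, any step that is not a purchase uses a closed edge. Let $C$ be a maximal closed component containing that edge. Its sink is in $U$. Before $t$ is reached, maximality forces $C$ to be the first child of a series node. Its sink was therefore reached through $C$, so its source is also in $U$. This proves the claim, and shows that the purchases reach $t$.

The only additional lengths the traveller sees belong to closed edges. These are never bought later, so the rule can substitute independent samples for them without changing its cost distribution. ∎

### 3.2 Grade

Define the *prevailing cost* $Y_C$ of a component recursively:

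$$Y_e=\ell_e,\qquad Y_{A\parallel B}=\min(Y_A,Y_B),\qquad Y_{A;B}=\max(\varphi_B(Y_A),Y_B).$$

Here $V_B(g)=\mathbb E(g-Y_B)^+$, and $\varphi_B(y)$ is the largest $g$ with $V_B(g)=y$, with $\varphi_B(\infty)=\infty$. The function $V_B$ is continuous, nondecreasing and unbounded, and $V_B(0)=0$. Hence $\varphi_B$ is well defined and strictly increasing.

For fixed $y$ we have $\mathbb E\big(g-\max(\varphi_B(y),Y_B)\big)^+=(V_B(g)-y)^+$. Therefore

$$V_{A;B}=V_A\circ V_B.\tag{1}$$

**Lemma 6.** *Every rule on a component $C$ has expected cost at least $\mathbb E[Y_C\mathbf 1_C]$, where $\mathbf 1_C$ indicates that $C$ is crossed. In particular, $\mathbb E Y_G\le\mathrm{OPT}$.*

*Proof.* We use induction, the case of an edge being immediate.

If $C=A\parallel B$, the purchases in each child form a rule for that child, with the other child as side information. The expected cost is thus at least $\mathbb E[Y_A\mathbf 1_A+Y_B\mathbf 1_B]\ge\mathbb E[Y_C\mathbf 1_C]$.

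If $C=A;B$, the purchases in $A$ cost at least $\mathbb E[Y_A\mathbf 1_A]$. Nothing in $B$ is seen before $A$ is crossed. Fix the side information and the lengths in $A$, suppose $\mathbf 1_A=1$, and put $a=\varphi_B(Y_A)$. The purchases in $B$ cost at least $\mathbb E[Y_B\mathbf 1_C]$, and

$$Y_A=\mathbb E(a-Y_B)^+\ge\mathbb E[(a-Y_B)^+\mathbf 1_C].$$

Adding and averaging gives $\mathbb E[\max(a,Y_B)\mathbf 1_C]$, as required. The last assertion follows from Lemma 5. ∎

For an edge $e$, consider the series nodes whose first child contains $e$. Let $B_1,\dots,B_k$ be their second children, from the bottom up. The *grade* of $e$ is

$$\gamma_e=\varphi_{B_k}(\cdots\varphi_{B_1}(\ell_e)\cdots).$$

Let $Y(U)$ be the minimum, over paths from $U$ to $t$, of the largest grade on the path, with $Y(U)=0$ if $t\in U$. Since the maps $\varphi$ are increasing, $Y(\{s\})=Y_G$. Also, $Y(U)$ never increases as $U$ grows.

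The paths from the head of $e$ to $t$ are the paths of $G_e=B_1;\dots;B_k$. Let $Y_e^+$ be the prevailing cost of $G_e$, or $0$ if $k=0$. It is the minimum over these paths of the largest grade. By (1), whenever $\ell_e$ is finite,

$$\mathbb E[(\gamma_e-Y_e^+)^+\mid \ell_e]=\ell_e.\tag{2}$$

### 3.3 Ranks and Threats

Let $M$ be the number of pairs consisting of an edge and one of its possible finite lengths. Number these pairs $1,\dots,M$ in order of grade, breaking ties arbitrarily. The *rank* $r_e$ is the number of the realized pair, or $\infty$ if $e$ is blocked. Each finite rank belongs to a single edge.

For an active component $C$, define:

- $b(C)$, the smallest rank of an active edge in $C$;
- $K(C)$, the minimum, over paths in $C$ from $U$ to its sink, of the largest rank on the path;
- the *threat* $Z(C)$, the minimum of $K(C')$ over all $C'$ that are composed in parallel with $C$ or with a component containing $C$. It is $\infty$ if there is no such $C'$.

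A path that leaves $U$ and never returns to it starts with an active edge and uses only live edges. Hence $K(C)\ge b(C)$. The values $K$ of edge-disjoint components are conditionally independent. While $C$ is live, $K(C)$ and $Z(C)$ never increase. Appendix A computes all ranks and the distributions of these variables in polynomial time.

**Lemma 7.** *Suppose that buying an active edge $e$ of finite length changes $U$ to $U'$. For every $\gamma\in[\gamma_e,\infty]$,*

$$\mathbb E\big[\min(Y(U),\gamma)-\min(Y(U'),\gamma)\big]\ge\ell_e\Pr[Z(e)>r_e].$$

*Proof.* The difference is always nonnegative. Consider a path to $t$ that starts with an active edge $f\ne e$. Only one child of a series node can contain active edges, so the lowest common ancestor of $e$ and $f$ is a parallel node. The path reaches that node's sink through the child containing $f$. It therefore has an edge of rank at least $Z(e)$.

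Thus $Z(e)>r_e$ implies $Y(U)\ge\gamma_e$. Since $Y(U')\le Y_e^+$, the difference is then at least $(\gamma_e-Y_e^+)^+$. The edges of $G_e$ are unseen and are disjoint from those that determine $Z(e)$. Now apply (2). ∎

Always buying the active edge of smallest rank ensures $Z(e)>r_e$. By Lemmas 6 and 7, the free-return optimum is therefore exactly $\mathbb E Y_G$.

Our policies buy an edge when they first traverse it. We write $L$ for the total length they buy.

## 4 Canadian Traveller on Trees

This section proves Theorem 1. The *branch* $X_f$ of an active edge $f$ consists of $f$ and all edges below it. We regard it as an instance of its own, with the same grades and ranks. Once a leaf of $X_f$ is reached, we set $K(X_f)=0$.

**Algorithm 1.** Repeat the following round until a leaf is reached.

1. Let $\rho$ be the smallest rank with $\Pr[K(G)\le\rho]>1/4$.
2. Let $F$ be the set of active edges of rank at most $\rho$. Let $R$ be the smallest tree of bought edges containing the current position and the tails of $F$.
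3. Make a depth-first tour of $R$. At the tail of each $f\in F$, search $X_f$ depth-first along edges of rank at most $\rho$, and return. Stop this search as soon as the branch is *hot*, meaning $\Pr[K(X_f)<\rho]>1/2$.
4. If some branch $X_f$ is hot, walk to the tail of $f$ for one such branch.

In the analysis we treat the leaves as distinct and complete the round in which a leaf is first reached. This only adds cost.

No branch is hot at the start of a round, because $\Pr[K(G)<\rho]\le1/4$. Every round therefore buys an edge, and the running time is polynomial.

### 4.1 Analysis

Given the state at the start of a round, the search of $X_f$ depends only on the lengths in $X_f$. A branch that does not end hot has no active edge of rank at most $\rho$ left. A branch that starts with $K(X_f)\le\rho$ must end hot, since a complete search would reach a leaf.

**Lemma 8.** $\mathbb E L\le\frac83\,\mathbb E Y_G$.

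*Proof.* Fix a round, and let $\gamma$ be the grade of the pair with rank $\rho$. Let $Y_f$ and $Y_f'$ be the values of $Y(U)$ for the instance $X_f$ before and after the round. Put

$$\delta_f=\min(Y_f,\gamma)-\min(Y_f',\gamma).$$

When an edge $e$ of $X_f$ is bought, we have $K(X_f)\ge\rho$ with probability at least $1/2$. On this event, the threat to $e$ within $X_f$ exceeds $r_e$. By Lemma 7, $\mathbb E\delta_f$ is at least half the expected length bought in $X_f$.

Let $I_f$ indicate that all other branches start with $K\ge\rho$. It has mean at least $3/4$ and is independent of $\delta_f$. We claim that the round decreases $Y(U)$ by at least $\sum_{f\in F}I_f\delta_f$.

If $\delta_f>0$, then $X_f$ ends with $K<\rho$, so it started with $K\le\rho$. Two positive terms in the sum would thus force two branches to start with $K=\rho$, which is impossible. If the term for $f$ is positive, then $Y(U)$ starts at no less than $\min(Y_f,\gamma)$ and ends at no more than $Y_f'<\gamma$. This proves the claim.

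The expected decrease is therefore at least $3/8$ of the expected length bought. Summing over rounds proves the lemma. ∎

**Lemma 9 (Key Lemma).** *Given the state at the start of a round, with probability at least $1/24$ no edge of $R$ belongs to the tree $R$ of any later round.*

*Proof.* Some branch ends hot with probability greater than $1/4$. Let $X_*$ be the branch containing the edge to which rank $\rho$ belongs.

If another branch ends hot, then with conditional probability greater than $1/2$ it started with $K<\rho$. Since $\Pr[K(G)<\rho]\le1/4$, the probability that any branch other than $X_*$ ends hot is at most $1/2$.

Order the branches with $X_*$ first. Given the identity of the first hot branch, independence shows that no later branch is hot with probability at least $1/2$. Hence exactly one branch $X_f$ ends hot with probability at least $1/8$.

In that case the traveller is at the tail of $f$, and all active edges outside $X_f$ have rank greater than $\rho$. Let $E$ be the event that $K(X_f)<\rho$ in the state at the end of this round. Its probability exceeds $1/2$. By Fact 4, with probability at least $1/3$ its conditional probability stays above $1/4$ forever.

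When this happens, every later threshold is less than $\rho$. Every later tree $R$ then lies inside $X_f$. ∎

**Proof of Theorem 1.** An edge is traversed twice in the round that buys it, and at most three times in each later round whose tree contains it. By Lemma 9, the expected number of such rounds, conditional on the history at its purchase, is at most $24$. Lemmas 6 and 8 bound the expected cost by

$$74\,\mathbb E L\le74\cdot\tfrac83\,\mathrm{OPT}\le198\,\mathrm{OPT}.\qquad∎$$

## 5 Canadian Traveller on Series-Parallel Graphs

This section proves Theorem 2. Assume $m\ge2$ and put $h=\lceil\log_2m\rceil$.

### 5.1 Blocks and Spines

We use a heavy-path decomposition [ST83]. At each node of the decomposition tree, call a child with the most edges *heavy* and the other *light*.

The whole graph is a *block*. If a block $B$ is not an edge, follow heavy children from $B$ down to an edge. This last edge and the light children along the way are the *sub-blocks* of $B$, and are themselves blocks. They partition the edges of $B$, and each has at most $|B|/2$ edges. Thus an edge lies in at most $h$ blocks other than itself.

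For a sub-block $X$ of $B$, define

$$c(X)=\Big\lceil\log_2\frac{h|B|}{|X|}\Big\rceil,\qquad \alpha(X)=\alpha(B)+(c(X)+2)\varepsilon,$$

where $\alpha(G)=0$ and $1/\varepsilon=2h(\lceil\log_2h\rceil+4)$. The logarithms of the size ratios telescope, so every block has $\alpha\le1/2$.

Let $L_B$ be the total length bought in $B$. Since $\sum_X2^{-c(X)}\le1/h$ over the sub-blocks of any one block,

$$\sum_B\ \sum_{X\text{ sub-block of }B}2^{-c(X)}L_B\le L.\tag{3}$$

Now let $B$ be active and descend its heavy path. At a parallel node both children are active, and we call the light one a *side*. At a series node exactly one child is active. If it is the light child, we call it the *tip* and stop. If we never stop, the last edge is the tip. Every active edge of $B$ lies in a side or in the tip $T$.

The *spine* is the path of bought edges from the source of $B$ to the source of $T$. It contains the sources of all sides. Let $D$ be its length, and let $D(S)$ be the length of the part after the source of side $S$.

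The *group* of $S$ is the largest integer $v\in[0,c(S)]$ such that $D(S)\le2^{-v}D$.

### 5.2 Sub-procedure Visit

The policy is a single call to $\mathsf{Visit}(G)$. A call to $\mathsf{Visit}(B)$ starts at the source of an active block $B$ and requires

$$b(B)<\infty\qquad\text{and}\qquad\Pr[Z(B)\le b(B)]\le\alpha(B).\tag{4}$$

It ends at the sink if it crosses $B$, and at the source otherwise.

**Algorithm 2: $\mathsf{Visit}(B)$.** If $B$ is an edge, buy it and return. Otherwise, let $\tau\le M$ be the largest rank with $\Pr[Z(B)\le\tau]\le\alpha(B)+\varepsilon$, and walk to the end of the spine. Repeat the following round while $B$ is live and $b(B)\le\tau$.

1. Let $\rho$ be the smallest rank for which some group satisfies $\Pr[\min_{S\text{ in the group}}K(S)\le\rho]>\varepsilon$. Set $\rho=\infty$ if there is none. Put $r=\min(\tau,\rho,b(T))$.
2. Choose the type of the round.
   - If $r=b(T)$, it is a *tip round*. Put $u=c(T)+1$.
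   - Otherwise, if $r=\rho$, it is a *group round*. Let $u$ be a group attaining $\rho$.
   - Otherwise it is an *exit round*. Put $u=0$.
3. Process the groups $v\ge u$ in decreasing order. For each, walk back along the spine to its farthest side and return, calling $\mathsf{Visit}(S)$ for every side $S$ of the group with $b(S)\le r$. If one of these calls crosses its side, the round is *interrupted* and ends immediately.
4. In an uninterrupted tip round, call $\mathsf{Visit}(T)$.

If $B$ is still live when the loop ends, walk back to its source.

When a side or the tip is crossed and $B$ stays live, the new tip has the traveller's position as its source. Every round therefore starts at the end of the current spine. The distribution of $Z(B)$ does not change during the call.

### 5.3 Analysis

**Lemma 10.** *Every call satisfies (4). A side visited in step 3 is either crossed or left with $b(S)>r$.*

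*Proof.* For $G$ we have $Z(G)=\infty$, and the never-blocked path gives $b(G)<\infty$.

Consider a call to a sub-block $X$ of $B$. Let $v$ be its group if it is a side, and let $v=c(T)$ if it is the tip. In both cases $v\le c(X)$. Let $r_X\le r$ be the largest rank not exceeding $r$ that belongs to an edge of $X$. Then $b(X)\le r_X$. By induction on the order of the calls, every side already processed in this round has $K(S)\ge b(S)>r$.

A path from $U$ inside $B$ either starts in the tip, or starts in a side and runs to that side's sink. So $Z(X)\le r_X$ implies one of the following:

- $Z(B)\le r_X$;
- $K(S)\le r_X$ for a side $S\ne X$;
- $X\ne T$ and $b(T)\le r_X$.

The first event has probability at most $\alpha(B)+\varepsilon$. The third is impossible, because $b(T)\ge r\ge r_X$ and rank $r_X$ belongs to $X$.

The second event requires $K(S)<r_X\le\rho$ for an unprocessed side, which lies in one of the groups $0,\dots,v$. Such sides have the same distribution as at the start of the round. By the choice of $\rho$, each group contributes probability at most $\varepsilon$. Therefore

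$$\Pr[Z(X)\le r_X]\le\alpha(B)+(v+2)\varepsilon\le\alpha(X).$$

This proves (4), and shows that the call to $X$ uses a threshold of at least $r_X$. If it does not cross $X$, it ends with $b(X)>r_X$, and hence with $b(X)>r$. ∎

In particular, a processed side that started with $K(S)\le r$ is crossed, and an uninterrupted exit round ends the call.

Every round makes at least one call, so every call buys an edge. The running time is therefore polynomial. The call to $G$ has $\tau=M$ and ends at $t$.

Each purchase satisfies (4) with $\alpha\le1/2$. Lemma 7 with $\gamma=\infty$ now gives

$$\mathbb E L\le2\,\mathbb E Y_G.\tag{5}$$

**Lemma 11.** *Given the history at the end of a call to $B$, that call is the last call to $B$ with probability at least $\varepsilon$.*

*Proof.* This is clear if $B$ was crossed or $b(B)=\infty$. Otherwise $b(B)>\tau$, so the event $E=\{Z(B)\le b(B)\}$, defined in the present state, has probability greater than $\alpha(B)+\varepsilon$.

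Until the next call, $b(B)$ stays fixed and $Z(B)$ can only decrease. By (4), another call requires the conditional probability of $E$ to fall to $\alpha(B)$ or below. By Fact 4, this has probability at most

$$\frac{1-\alpha(B)-\varepsilon}{1-\alpha(B)}\le1-\varepsilon.\qquad∎$$

When a side in group $v$ is crossed, award a *credit* of $2^{-v}D$, with $D$ measured at the start of the round.

**Lemma 12.** *The total credit is at most $3L$.*

*Proof.* By the definition of groups, either $v=c(S)$ or $D(S)>2^{-v-1}D$. The credit is thus at most $2^{-c(S)}L_B+2D(S)$. The first terms sum to at most $L$ by (3).

The spine segment of length $D(S)$ lies in the heavy sibling of $S$. Crossing $S$ closes this sibling without crossing it. No later spine can pass through the sibling or end in its interior, so this segment never lies on a spine again. The segments charged by different crossings are therefore disjoint, and the second terms sum to at most $2L$. ∎

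**Proof of Theorem 2.** Purchases cost $L$, and all other travel is along spines. In one round, processing the groups numbered $v$ and higher uses spine travel at most

$$\sum_{v'\ge v}2\cdot2^{-v'}D\le4\cdot2^{-v}D.$$

We divide the spine travel into four parts.

*Interrupted rounds.* Each costs at most four times the credit awarded at its interruption. The total is at most $12L$.

*Uninterrupted group rounds.* Each costs at most $4\cdot2^{-u}D$. Whenever a group round reaches group $u$, the sides of that group are still untouched in this round. With probability greater than $\varepsilon$, one of them has $K(S)\le\rho$, and then the round earns credit $2^{-u}D$. By Lemma 12, the expected total is at most $12\,\mathbb E L/\varepsilon$.

*Uninterrupted tip rounds.* Each costs at most $2\cdot2^{-c(T)}D$ and is followed by a call to $T$. By Lemma 11, this is the last call to $T$ with probability at least $\varepsilon$. The quantities $2^{-c(T)}D$ at last calls sum to at most $L$ by (3). The expected total is at most $2\,\mathbb E L/\varepsilon$.

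*Leaving and re-entering blocks.* A block's spine is empty at its first call. Charge each call that does not cross its block for its uninterrupted exit round, if any, for the walk back, and for the initial walk of the next call. This is at most $6D$, where $D$ is the spine length at the end of the call. With probability at least $\varepsilon$ there is no next call, and the block is never crossed.

The final spines of blocks that are never crossed are edge-disjoint. Indeed, a spine that uses an edge of a smaller block passes through that block from source to sink. The expected total is thus at most $6\,\mathbb E L/\varepsilon$.

Adding these bounds and using (5) and Lemma 6, the expected cost is at most

$$(13+20/\varepsilon)\,\mathbb E L\le(26+40/\varepsilon)\,\mathrm{OPT}=O(\log m\log\log m)\,\mathrm{OPT}.\qquad∎$$

## 6 Conclusions and Open Problems

CTP has a constant-factor approximation on trees and a nearly logarithmic one on two-terminal series-parallel graphs. The constant $198$ has not been optimized.

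We do not obtain a constant ratio on series-parallel graphs. Theorem 3 shows that this would need a lower bound that accounts for backtracking, but it is not a hardness result. We also leave open whether tree instances can be solved exactly in polynomial time, or admit an approximation scheme.

## Appendix A: Computation of Grades and Probabilities

Scale the finite lengths to integers. Let $Q_C$ be the product, over the edges of $C$, of a common denominator of each edge's probabilities. Let $\Lambda_C$ be the sum of their largest finite lengths.

The variable $Y_C$ equals the grade, within $C$, of one of its edges. It thus has at most $M$ finite values, and $V_C$ has at most $M+1$ linear pieces. We claim that each piece has the form $ag-b$, where $a\in[0,1]$ and $b\in[0,\Lambda_C]$ are multiples of $1/Q_C$.

This is clear for an edge, and (1) preserves it under series composition. For $C=A\parallel B$, we have $a=\Pr[Y_C\le g]$ and

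$$b=\sum_{y\le g}y\big(\Pr[Y_A=y]\Pr[Y_B\ge y]+\Pr[Y_B=y]\Pr[Y_A>y]\big).$$

Each $y\Pr[Y_A=y]$ is a difference of two intercepts of $V_A$, and similarly for $B$. The claim follows.

All functions $V_C$, and all grades, therefore have polynomial bit length and can be computed bottom-up.

To compute $\Pr[K(C)\le r]$, give each live edge its current probability of having rank at most $r$. Multiply these probabilities at series nodes,ties to a closed first child being omitted, and multiply their complements at parallel nodes. Threats and groups are minima of independent variables of this kind.

## Appendix B: Proof of Theorem 3

Let $n$ be a large even integer, and set

$$q=\frac1{\lceil128\ln n\rceil},\quad p=\frac1{4qn},\quad\sigma=\frac pq,\quad\beta=\frac1{q^2},\quad N=n^4,\quad\omega=1+p+\frac{1-p}q.$$

For large $n$ we have $q\le1/4$, $p\le q^2/2$, $\beta^2\le n$ and $1/q\le\omega\le2/q$.

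Let $G_0$ be an edge of length $1$. Given $G_j$, let $A$, $S$ and $F$ be independent chains of $N$ copies of $G_j$ in series, with lengths scaled by $1$, $\sigma$ and $\beta$ respectively. Define

$$G_{j+1}=(S;e_1)\parallel\big(A;(e_2\parallel F)\big).$$

Edges $e_1$ and $e_2$ have length $0$ when open. Edge $e_1$ is open with probability $p$, and $e_2$ is blocked with probability $q$. The graph $G_n$ has $m$ edges with $\log m=\Theta(n\log n)$.

**Free-return cost.** Cross $A$. If $e_2$ is blocked, cross $S$. If $e_1$ is also blocked, cross $F$. Applied recursively, this rule costs $w_j=(N\omega)^j$ in expectation on $G_j$.

**Shortest paths.** Let $\Delta_j$ be the source-sink distance in $G_j$, and let $d_j=\mathbb E\Delta_j$. Considering only outcomes in which $e_1$ is blocked gives

$$d_{j+1}\ge(1-p)(1+1/q)Nd_j=(\omega-2p)Nd_j.$$

Hence $d_j\ge(1-2pqn)w_j=w_j/2$ for $j\le n$.

Also $\mathbb E\Delta_j^2\le8\beta^2d_j^2$, by induction. Indeed, $\Delta_{j+1}$ is at most the distance across $A$ plus the distance across $F$. Its second moment is thus at most

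$$(1+\beta)^2N^2d_j^2(1+8\beta^2/N)\le8\beta^2d_{j+1}^2.$$

By Chebyshev's inequality, the distance across $A$ is below $Nw_j/4$ with probability at most $32\beta^2/N\le1/n$.

**Cost of walking.** Define $\kappa_0=1$ and

$$\mu_j=\min\Big(\frac{p\kappa_j}{2q},\frac{qw_j}4\Big),\qquad\kappa_{j+1}=N\big(\omega\kappa_j+\mu_j/2\big).$$

For $j\le n$ we have $w_j\le\kappa_j\le(1+jq/8)w_j\le nw_j$, and $\mu_j\ge w_j/n$.

**Claim 13.** *Consider a traveller in $G_j$, $j\le n$, who may use independent side information and gives up before reaching the sink with probability $x$. Its expected cost is at least $\kappa_j(1-2\beta x)$.*

*Proof.* The case $j=0$ is clear. For a chain of $N$ copies of $G_j$, apply the inductive hypothesis to each copy that is entered. At most one copy is entered but not crossed. So a chain that is crossed with probability $P$ costs at least $N\kappa_jP-2\beta\kappa_j$ before scaling, counting only travel up to the first crossing of each copy.

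In $G_{j+1}$, we may assume that the traveller takes $e_1$ or $e_2$ as soon as it sees one open. Let $a$ and $f$ be the probabilities of crossing $A$ and $F$. Let $s_1$ be the probability of crossing $S$ while $A$ is uncrossed, and $s_2$ that of crossing $S$ after $A$. Since $e_1$ and $e_2$ are unseen until their tails are reached,

$$a\ge1-ps_1-x,\qquad f\ge qa-ps_2-x,\qquad u:=q(1-s_1)-s_2\ge0.$$

Substituting, and using $1+q\beta\le\beta$, gives

$$\begin{aligned}a+\sigma(s_1+s_2)+\beta f&\ge\omega+\Big(\frac pq-2p\Big)s_1+\Big(\frac p{q^2}-\frac pq\Big)u-2\beta x\\&\ge\omega+\frac p{2q^2}(q-s_2)-2\beta x.\end{aligned}$$

To cross $S$ after $A$, the traveller must also walk back across $A$. This travel has not yet been counted, and its expected cost is at least $(Nw_j/4)(s_2-1/n)$.

The error terms total at most $2\beta\kappa_j(1+\sigma+\beta)+Nw_j/(4n)\le N\mu_j/2$. The expected cost is therefore at least

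$$N\kappa_j(\omega-2\beta x)+N\Big(\frac{p\kappa_j}{2q^2}(q-s_2)+\frac{w_j}4s_2\Big)-\frac{N\mu_j}2.$$

Since $0\le s_2\le q$, the middle term is at least $N\mu_j$. The whole expression is then at least $\kappa_{j+1}(1-2\beta x)$. ∎

It remains to bound the ratio $R_j=\kappa_j/w_j$. We have

$$R_{j+1}-R_j=\frac{\mu_j}{2\omega w_j}\ge\min\Big(\frac{R_j}{32qn},\frac{q^2}{16}\Big).$$

If the first term were the smaller one for all $j<n/2$, then $R_{n/2}\ge e^{1/(128q)}\ge n$. This contradicts $R_{n/2}\le1+nq/8$. Since $R_j$ increases, each of the last $n/2$ steps adds at least $q^2/16$. Claim 13 with $x=0$ now gives

$$\frac{\mathrm{OPT}}{\mathbb E Y_{G_n}}\ge R_n\ge\frac{q^2n}{32}=\Omega\Big(\frac{\log m}{(\log\log m)^3}\Big).\qquad∎$$
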